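\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\tZ}{\widetilde{\mathcal{Z}}}

\begin{document}
\title{\Large The Upload and Download Costs of $M$-way Blind\\ $X$-Secure $T$-Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $M$-way blind $X$-secure $T$-private information retrieval (MB-XS-TPIR), $M$ users hold indices $\theta_m\in\{1,\dots,K_m\}$ and retrieve the message $\W(\theta_1,\dots,\theta_M)$ from $N$ servers. The data is hidden from any $X$ servers, and $\theta_m$ is hidden from any $T_m$ servers and from the other users. This paper characterizes the cost of the problem for every fixed $N,X,T_1,\dots,T_M$, without assuming linearity. One combinatorial quantity $\Lambda$, the value of a max-min allocation of users to servers, governs both long and short messages. The capacity is $\Theta(1/\Lambda)$, and the total communication for one-bit messages is $\Lambda$ up to a factor $2^{O((\log\log K)^3)}$, where $K$ is the number of messages. In particular, the total communication is quasi-polylogarithmic as soon as $N>X+\sum_mT_m$, and the asymptotic capacity is $(1-(X+\sum_mT_m)/N)^+$, as conjectured by Lu, Jia and Jafar. The tradeoff between upload and download under bounded latency is then determined. If the users in a set $\cL$ may upload only $o(K_m)$ bits, the asymptotic capacity is $(1-(X+\sum_mT_m+\sum_{m\in\cL}T_m)/N)^+$, and quasi-polylogarithmic uploads from these users suffice to attain it.
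\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{CKGS} lets a user read one of $K$ messages from several servers without telling them which one. Its cost has been studied in two ways. For short messages one counts every transmitted bit. For two non-colluding servers, this cost was made subpolynomial in $K$ by Dvir and Gopi \cite{DG}, and was recently reduced to $2^{O((\log\log K)^2)}$ by Ball, Podolskii and Prior \cite{BPP}. For long messages one ignores the upload and seeks the capacity, the largest number of desired bits per downloaded bit. The capacity is known for replicated storage with or without collusion \cite{SJ,SJT}, and asymptotically for $X$-secure storage \cite{JSJ}.

Lu, Jia and Jafar \cite{LJJ} introduced the $M$-way blind version, MB-XS-TPIR, in which the address of the message is divided among $M$ users who cannot talk to each other. Their cross-subspace alignment (CSA) scheme has rate $1-(X+\sum_mT_m)/N$, and user $m$ uploads $\Theta(K_m)$ symbols. They proved that this rate is asymptotically optimal for $M=2$ and $X=0$ when the message size is bounded, and conjectured asymptotic optimality in general. They also observed that the database may be the table of a function of the users' inputs. The upload is then exponential in the input length, and they asked how it trades off against the download. The scheme was later extended to coded storage \cite{ZYT}. In cryptographic terms the problem is multi-input homomorphic secret sharing for arbitrary functions \cite{BGILT}. For low-degree polynomials, the best download rate of \emph{linear} schemes was found in \cite{FIKW}.

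The goal of this work is to account for upload and download together, for all schemes. The main contribution is a characterization with two thresholds. If $N\le X+\sum_mT_m$, the download is polynomial in the index ranges, and we find it up to a constant factor. Above this threshold, the total communication falls to quasi-polylogarithmic. A positive rate with bounded messages and sublinear uploads from all users is possible exactly when $N>X+2\sum_mT_m$. More precisely, shortening the upload of user $m$ costs $T_m/N$ in rate, whether it is shortened slightly or all the way to quasi-polylogarithmic.

To compare with the state of the art, consider $N=X+\sum_mT_m+1$. To our knowledge, no scheme with subpolynomial communication had been published for this number of servers, except when $M=T_1=1$ and $X=0$. Even for one user and $N=T+1\ge3$, the scheme of Woodruff and Yekhanin \cite{WY} uses $\Theta(\sqrt K)$ bits. The product construction of \cite{BIW} can give subpolynomial cost, but needs a number of servers exponential in $T$.

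The proofs build on several earlier ideas. The link between multi-input secret sharing and number-on-the-forehead communication is due to Boyle et al.\ \cite{BGILT}, and our first converse uses the counting method for simultaneous messages \cite{BGKL}. Our second converse applies a spectral form of the lower bound for two-query locally decodable codes \cite{KdW,BRW} to one user at a time. Like the converse in \cite{LJJ}, it turns the privacy of one user into security of the data seen by the others. The schemes use the degree reduction of \cite{BPP}. We prove a variant of it that works over any finite field and allows one party's input to be long, so that it can be applied repeatedly to withstand collusion.

Section \ref{sec:form} states the problem and Section \ref{sec:results} the results. The two theorems are proved in Sections \ref{sec:total} and \ref{sec:trade}, using a construction given in Section \ref{sec:split}. Section \ref{sec:concl} lists what remains open.

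\emph{Notation:} We write $[a:b]=\{a,\dots,b\}$ and $(x)^+=\max(x,0)$. The $\theta^{th}$ unit vector of length $K$ is $\mathbf e_K(\theta)$. Contraction of the $m^{th}$ mode of a tensor with a vector $\mathbf p$ is written $\times_m\mathbf p$. Logarithms are to base $2$, and
\[
\psi(K)=2^{(\log\log 4K)^3}.
\]
Constants hidden in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $N$, $M$ and the field size.

\section{Problem Statement: MB-XS-TPIR}\label{sec:form}
We use the model of \cite{LJJ}, with $0\le X<N$, $1\le T_m<N$ and $K_m\ge2$. The database $\W$ consists of $K=K_1\cdots K_M$ independent messages $\W(k_1,\dots,k_M)$, each uniform on $\F_q^L$. Server $n$ stores $\mathbf S_n$, and the servers share randomness $\tZ$. User $m$ has a uniform index $\theta_m\in[1:K_m]$ and private randomness $\mathcal Z_m$. All alphabets are finite. The pair $(\W,\mathbf S_{[1:N]})$ and the variables $\tZ,\theta_1,\dots,\theta_M,\mathcal Z_1,\dots,\mathcal Z_M$ are mutually independent. Write $\theta=(\theta_1,\dots,\theta_M)$.

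User $m$ sends server $n$ a query $Q_n^{(m)}$, which is a fixed-length bit string computed from $(\theta_m,\mathcal Z_m)$. Server $n$ returns an answer $A_n\in\F_q^{D_n}$ computed from $\mathbf S_n$, $\tZ$ and its $M$ queries. For all $m$, $|\cX|\le X$ and $|\cT|\le T_m$, we require
\begin{align*}
\text{[$X$-Security]}&& I(\W;\mathbf S_{\cX})&=0,\\
\text{[$T_m$-Privacy]}&& I(\theta_m;Q^{(m)}_{\cT})&=0,\\
\text{[Inter-user Privacy]}&& I\big(\theta_{[1:M]\setminus\{m\}};A_{[1:N]}\mid\theta_m,\mathcal Z_m,\W(\theta)\big)&=0,\\
\text{[Correctness]}&& H\big(\W(\theta)\mid A_{[1:N]},\theta_m,\mathcal Z_m\big)&=0.
\end{align*}
By independence, this form of $T_m$-privacy is equivalent to the one in \cite{LJJ}.

The upload $U_m$ is the total length in bits of the $N$ queries of user $m$. The download is $D=\sum_nD_n$ and the rate is $L/D$. The capacity $C$ is the supremum of the rate over all schemes and all $q,L$. The total cost $\mathrm{CC}$ is the minimum of $D+\sum_mU_m$ over schemes with $q=2$ and $L=1$.

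To describe the tradeoff, let $\cL\subseteq[1:M]$ be a set of \emph{light} users. Call a rate $R$ achievable for $\cL$ if there are $q$, $L$ and a function $g(k)=o(k)$ with the following property. Whenever $\min_mK_m$ is large enough, some scheme with these $q,L$ has rate at least $R$ and has $U_m\le g(K_m)$ for all $m\in\cL$. The other uploads are unrestricted. Let $C^{\infty,b.l.}(\cL)$ be the supremum of these rates, or $0$ if there are none. Holding $q,L$ fixed is the bounded-latency constraint of \cite{LJJ}, whose definition is the case $\cL=\emptyset$.

\section{Results}\label{sec:results}
An \emph{allocation} is a choice of sets $\cT_1,\dots,\cT_M\subseteq[1:N-X]$ with $|\cT_m|\le T_m$. It gives server $n$ the load $\kappa_n=\prod_{m:\,n\in\cT_m}K_m$, where an empty product is $1$. Define
\begin{equation}
\Lambda=\max_{\text{allocations}}\ \min_{n\in[1:N-X]}\kappa_n .
\end{equation}
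We have $\Lambda=1$ if $N>X+\sum_mT_m$, and $\Lambda\ge\min_mK_m$ otherwise.

\begin{theorem}\label{thm:total}
Every MB-XS-TPIR scheme satisfies
\begin{equation}\label{eq:rate}
\frac LD\le\min_{\text{allocations}}\ \frac1N\sum_{n=1}^{N-X}\frac1{\kappa_n}\le\frac1\Lambda .
\end{equation}
For all $q$ and $L$ there are schemes with
\begin{enumerate}
\item $D=O(\Lambda L)$ and $U_m=O(K_m)$;
\item $D\le\Lambda L\,\psi(K)^{O(1)}$ and $U_m\le O(\Lambda)+\psi(K_m)^{O(1)}$.
\end{enumerate}
Consequently,
\begin{equation}
C=\Theta(1/\Lambda)\qquad\text{and}\qquad\Lambda\le\mathrm{CC}\le\Lambda\,\psi(K)^{O(1)} .
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:total}. The bound \eqref{eq:rate} is sharp enough to settle the conjecture of \cite{LJJ}, with no restriction on the message size.

\begin{corollary}\label{cor:cap}
As $\min_mK_m\to\infty$, the capacity tends to $(1-(X+\sum_mT_m)/N)^+$. If $N>X+\sum_mT_m$, then
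\begin{equation}\label{eq:cap}
0\le C-\Big(1-\frac{X+\sum_mT_m}N\Big)\le\frac1N\sum_m\frac{T_m}{K_m}.
\end{equation}
\end{corollary}

The upper bound in \eqref{eq:cap} is \eqref{eq:rate} for disjoint sets of sizes $T_m$. The lower bound is the rate of \cite{LJJ}. If $N\le X+\sum_mT_m$, then \eqref{eq:rate} gives $C\le1/\min_mK_m$.

The next theorem gives the exact price in rate of a short upload. Put
\begin{equation}
J=X+\sum_{m=1}^MT_m+\sum_{m\in\cL}T_m .
\end{equation}

\begin{theorem}\label{thm:trade}
For every set $\cL$ of light users,
\begin{equation}
C^{\infty,b.l.}(\cL)=\Big(1-\frac JN\Big)^+ .
\end{equation}
If $J<N$, this rate is attained for all $K_1,\dots,K_M$, with $L=N-J$ and any field size $q\ge N+L$. The scheme has $U_m\le\psi(K_m)^{O(1)}$ for $m\in\cL$ and $U_m=O(K_m)$ for $m\notin\cL$.
\end{theorem}

The proof is in Section \ref{sec:trade}. As in \cite{LJJ}, the converse takes the $K_m$ to be of very different sizes. For linear decoders, the next result gives the same bound for any relative growth, including $K_1=\dots=K_M$. It is proved in the Appendix.

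\begin{proposition}\label{prop:lin}
Suppose that a scheme has $L/D>(1-J/N)^+$, and that user $1$ decodes by an $\F_q$-linear map of the answers, which may depend on $(\theta_1,\mathcal Z_1)$. If $\min_mK_m>q^{LD}$, then $U_m+1\ge K_m/(4q^{LD})$ for some $m\in\cL$.
\end{proposition}

None of the converses uses inter-user privacy. All of the schemes satisfy a stronger form of it: given the storage and all the queries, the distribution of the answers depends only on $\W(\theta)$.

\section{Total Cost of MB-XS-TPIR}\label{sec:total}
This section proves Theorem \ref{thm:total}.

\subsection{Theorem \ref{thm:total}: Converse}
Privacy and security allow us to freeze the view of a small set of servers.

\begin{lemma}\label{lem:freeze}
Let $|\cT_m|\le T_m$ and $|\cX|\le X$.
\begin{enumerate}
\item There are values $z_m(k)$ of $\mathcal Z_m$, each of positive probability, such that the queries generated for $\cT_m$ from $(k,z_m(k))$ do not depend on $k\in[1:K_m]$.
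\item There are storage values $\mathbf s(\mathbf w)$ such that each pair $(\mathbf w,\mathbf s(\mathbf w))$ has positive probability and $\mathbf s_{\cX}(\mathbf w)$ does not depend on the database value $\mathbf w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a possible value of $Q^{(m)}_{\cT_m}$. This variable is independent of $\theta_m$, so the value remains possible given $\theta_m=k$, for every $k$. The same argument applies to $\mathbf S_{\cX}$ and $\W$.
\end{proof}

Take an allocation, let $\cX$ be the last $X$ servers, and fix a possible value of $\tZ$. For each $\mathbf w$ and each $k=(k_1,\dots,k_M)$, run the scheme with storage $\mathbf s(\mathbf w)$ and user inputs $(k_m,z_m(k_m))$. Call the answers $A_n(\mathbf w,k)$. Every such run has positive probability, so user $1$ recovers $\mathbf w(k)$. Hence the table $(A_n(\mathbf w,k))_{n,k}$ determines $\mathbf w$.

For $n\in\cX$ the entries of this table do not depend on $\mathbf w$. For $n\notin\cX$ they depend on $k$ only through those $k_m$ with $n\notin\cT_m$, so server $n$ contributes only $K/\kappa_n$ answers. Counting symbols gives $KL\le\sum_{n\le N-X}D_nK/\kappa_n$. This holds under every relabeling of the $N$ servers. Averaging over the relabelings replaces each $D_n$ by $D/N$ and proves the first inequality in \eqref{eq:rate}. An allocation that attains $\Lambda$ gives the second. $\hfill\square$

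\subsection{Splittings and Encodings}
The achievability proof needs two tools. The first shares a unit vector by means of seeds and a hint.

\begin{definition}
A \emph{$P$-part splitting} of $[1:K]$ of width $w$ is a randomized map from $\theta\in[1:K]$ to seeds $\sigma_1,\dots,\sigma_P$ and a hint $\mathbf h\in\F_q^w$, together with fixed functions $\mathbf G_1,\dots,\mathbf G_P$ taking values in $\F_q^{K\times w}$. The joint distribution of any $P-1$ seeds must not depend on $\theta$, and we must always have
\begin{equation}\label{eq:split}
\mathbf e_K(\theta)=\sum_{i=1}^P\mathbf G_i(\sigma_i)\,\mathbf h .
\end{equation}
\end{definition}

No privacy is promised to a party who sees the hint. In the \emph{plain} splitting, the seeds are uniform additive shares of $\mathbf e_K(\theta)$ and $\mathbf h=1$. The following lemma, proved in Section \ref{sec:split}, provides a \emph{short} splitting.

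\begin{lemma}\label{lem:split}
For fixed $P$ and $q$, there is a $P$-part splitting of $[1:K]$ over $\F_q$ whose seed lengths and width are $\psi(K)^{O(1)}$.
\end{lemma}

The second tool is a standard affine randomized encoding of a product (see \cite{AIK}).

\begin{lemma}\label{lem:enc}
For $d\ge1$ and $\lambda,\zeta\in\F_q$, there is a random list of $3\cdot2^{d-1}-2$ affine functions, each of one of the variables $\xi_1,\dots,\xi_d$, with the following property. Their values determine $\lambda\xi_1\cdots\xi_d+\zeta$ by a fixed rule, and the distribution of their values depends only on this quantity.
\end{lemma}
\begin{proof}
For $d=1$ use $\lambda\xi_1+\zeta$. For $d>1$, put $y=\xi_1\cdots\xi_{d-1}$, draw $r_1,r_2,r_3$ uniformly, and let
\[
b_1=\xi_d+r_1,\quad b_2=\lambda y+r_2,\quad b_3=r_2\xi_d+r_3,\quad b_4=r_1\lambda y+r_1r_2-r_3-\zeta .
\]
The triple $(b_1,b_2,b_3)$ is uniform, and $b_1b_2-b_3-b_4=\lambda y\xi_d+\zeta$. By induction, replace $b_2$ and $b_4$ by encodings that use fresh randomness.
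\end{proof}

\subsection{Theorem \ref{thm:total}: Achievability}\label{sec:ach1}
We use replicated secret sharing \cite{ISN}. Write $\W=\sum_{|\cX|=X}\W_{\cX}$ with uniform additive shares, and store $\W_{\cX}$ at every server outside $\cX$. Any $X$ servers miss a share, so the storage is $X$-secure.

User $m$ applies to $\theta_m$ a splitting of width $w_m$ with $\binom N{T_m}$ parts, indexed by the sets $\cT$ of $T_m$ servers. It sends the seed $\sigma_{m,\cT}$ to every server outside $\cT$. Put $\mathbf p_{m,\cT}=\mathbf G_{m,\cT}(\sigma_{m,\cT})\mathbf h_m$. By \eqref{eq:split},
\begin{equation}\label{eq:expand}
\W(\theta)=\sum_{\cX,\cT_1,\dots,\cT_M}\W_{\cX}\times_1\mathbf p_{1,\cT_1}\cdots\times_M\mathbf p_{M,\cT_M}.
\end{equation}
User $m$ also sends each server one of $N$ uniform additive shares of $\mathbf h_m$. If $K_m\le\Lambda$, it shares every vector $\mathbf p_{m,\cT}$ in the same way. A set $\cT$ of $T_m$ servers misses the seed $\sigma_{m,\cT}$. Since $T_m<N$, its additive shares are uniform and independent of the seeds. This proves $T_m$-privacy.

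Consider one of the $O(1)$ terms of \eqref{eq:expand}, for one of the $L$ message symbols. The sets $\cT_m\setminus\cX$ form an allocation on the servers outside $\cX$. By the definition of $\Lambda$, some server $n\notin\cX$ has $\prod_{m:n\in\cT_m}K_m\le\Lambda$. Assign the term to that server.

Server $n$ knows $\W_{\cX}$. For each $m$ with $n\notin\cT_m$, it also knows $\mathbf G_{m,\cT_m}(\sigma_{m,\cT_m})$, and it applies this matrix to mode $m$ of $\W_{\cX}$. The result is a tensor with at most $\Lambda\prod_mw_m$ entries. The term is the contraction of this tensor with $\mathbf h_m$ in the modes where $n\notin\cT_m$, and with $\mathbf p_{m,\cT_m}$ in the modes where $n\in\cT_m$. In the latter modes $K_m\le\Lambda$, so the required vectors have been shared.

Thus each desired symbol is a sum of $O(\Lambda\prod_mw_m)$ products of $M+1$ field elements. The servers hold additive shares of every factor. For a tensor entry, one server holds the entry and the others hold zero.

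Using $\tZ$, the servers choose one pad $\zeta$ per product, uniformly subject to the pads summing to zero. They encode each padded product independently by Lemma \ref{lem:enc}. To deliver an encoding symbol $\lambda'\xi+\zeta'$, server $n$ sends $\lambda'\xi^{(n)}+\zeta^{(n)}$. Here $\xi^{(n)}$ is its share of $\xi$, and the $\zeta^{(n)}$ are fresh uniform additive shares of $\zeta'$, also taken from $\tZ$.

Each user adds these values, decodes the padded products, and sums them. For privacy, note that the answers are uniform subject to the encoding symbols. The distribution of the encodings depends only on the padded products, and those are uniform subject to their sum. Using fresh randomness for each message symbol, the distribution of all answers therefore depends only on $\W(\theta)$.

The download is $O(\Lambda L\prod_mw_m)$. Plain splittings give part 1 of the theorem, and short splittings give part 2. $\hfill\square$

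\subsection{Examples for Illustration}
\subsubsection{$N=2$, $X=0$ and all $T_m=1$}
An allocation divides the users between the two servers, so
\[
\Lambda=\max_{\mathcal I\subseteq[1:M]}\min\Big(\prod_{m\in\mathcal I}K_m,\ \prod_{m\notin\mathcal I}K_m\Big).
\]
Two users with $K_1=K_2$ therefore need $\Theta(\sqrt K)$ bits. A third server reduces the total cost to $\psi(K)^{O(1)}$.

\subsubsection{All $K_m=K_0$ and all $T_m=T\le N-X$}
Dealing the $MT$ memberships to the servers cyclically is optimal, so $\Lambda=K_0^{\lfloor MT/(N-X)\rfloor}$. When $MT\ge N-X$, part 1 of Theorem \ref{thm:total} shows that $\mathrm{CC}=\Theta(\Lambda)$.

\section{Upload--Download Tradeoff under Bounded Latency}\label{sec:trade}
This section proves Theorem \ref{thm:trade}.

\subsection{Theorem \ref{thm:trade}: Converse}\label{sec:conv2}
Let $\Delta(V;\Gamma)$ be the least total variation distance between the law of $(V,\Gamma)$ and a law whose first component is uniform and independent of the second. The next lemma says that two groups of servers with short queries and short answers reveal almost nothing about the desired message.

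\begin{lemma}\label{lem:two}
Let $E$ determine $(\vartheta,Q,Q')$, where $\vartheta$ is uniform on $[1:k]$. Suppose that each of $Q$ and $Q'$ is independent of $\vartheta$ and takes at most $2^U$ values. Let $V=(V(1),\dots,V(k))$ have entries in an alphabet of size $a$, and let $\phi,\phi'$ be random functions into an alphabet of size $c$. If $E$ is independent of $(V,\Gamma,\phi,\phi')$, then
\[
\Delta\big(V(\vartheta);\Gamma,E,\phi(Q),\phi'(Q')\big)\le\Delta(V;\Gamma)+2ac^2\sqrt{(U+1)/k}.
\]
\end{lemma}
\begin{proof}
Replace the law of $(V,\Gamma)$ by a law attaining $\Delta(V;\Gamma)$. Keep the conditional law of $(\phi,\phi')$ given $(V,\Gamma)$, extended arbitrarily to null events. This changes the joint law by $\Delta(V;\Gamma)$. After conditioning on $\Gamma$, we may assume that $V$ is uniform and $\Gamma$ is constant.

Compare the law in question with the product of the uniform law and the marginal law of $(E,\phi(Q),\phi'(Q'))$. Their distance is half the sum, over the $ac^2$ triples $(v,y,y')$, of
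\begin{equation}\label{eq:corr}
\E\Big|\E\big[\xi_\vartheta F(Q)F'(Q')\mid E\big]\Big|=\E\big[\varepsilon(E)\,\xi_\vartheta F(Q)F'(Q')\big].
\end{equation}
Here $\xi_i=\mathbf 1[V(i)=v]-1/a$, $F=\mathbf 1[\phi=y]$ and $F'=\mathbf 1[\phi'=y']$. The sign $\varepsilon(E)$ is a fixed function of $E$.

Define deterministic operators $\mathbf M_i:L^2(Q')\to L^2(Q)$ by
\[
\langle f,\mathbf M_if'\rangle=\E[\varepsilon(E)f(Q)f'(Q')\mid\vartheta=i].
\]
Conditioning on $\vartheta$ changes neither the law of $Q$ nor that of $Q'$. Hence $\|\mathbf M_i\|\le1$ by the Cauchy--Schwarz inequality. Since $F$ and $F'$ have norm at most $1$, the quantity \eqref{eq:corr} is at most $k^{-1}\E\|\sum_i\xi_i\mathbf M_i\|$.

For fixed $d_1\times d_2$ matrices $\mathbf B_i$ and independent uniform signs $\varrho_i$, it is known \cite[Theorem 4.1.1]{Tropp} that
\[
\E\Big\|\sum_i\varrho_i\mathbf B_i\Big\|\le\Big(2\ln(d_1+d_2)\sum_i\|\mathbf B_i\|^2\Big)^{1/2}.
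\]
The $\xi_i$ are independent, centered and bounded by $1$. Symmetrization thus gives $\E\|\sum_i\xi_i\mathbf M_i\|\le2\sqrt{2k(U+1)\ln2}$, and the lemma follows.
\end{proof}

Suppose that $R>(1-J/N)^+$ is achievable for $\cL$, with parameters $q,L$ and $g\ge0$. Then every scheme in the family has $D\le L/R$. We will choose the $K_m$ at the end.

Let $\cB$ consist of the $\min(J,N)$ servers with the longest answers. Then
\begin{equation}\label{eq:rest}
\sum_{n\notin\cB}D_n\le(1-J/N)^+D<L.
\end{equation}
Partition $\cB$ into sets $\cX,\cT_1,\cT_1',\dots,\cT_M,\cT_M'$, where $|\cX|\le X$, $|\cT_m|\le T_m$, $|\cT'_m|\le T_m$, and $\cT_m'=\emptyset$ for $m\notin\cL$.

Let $E_m=(\theta_m,Q^{(m)}_{[1:N]})$. For $m\in\cL$ it has its usual law. For $m\notin\cL$, generate it with $\mathcal Z_m=z_m(\theta_m)$ from Lemma \ref{lem:freeze}. This only restricts the support, so $\W(\theta)$ is still a function of $E_1$ and the answers. In both cases $E_m$ takes at most $B_m=K_m2^{g(K_m)}$ values. Moreover, each of $Q^{(m)}_{\cT_m}$ and $Q^{(m)}_{\cT_m'}$ is independent of $\theta_m$ and takes at most $2^{g(K_m)}$ values.

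Let $\Sigma_m$ be the table of the answers of the servers in $\cT_m\cup\cT_m'$ for \emph{all} possible values of $E_1,\dots,E_{m-1}$. The table uses the actual values of $E_m,\dots,E_M$, the storage and $\tZ$. For $0\le m\le M$, put
\[
V_m=\W(\,\cdot\,,\dots,\,\cdot\,,\theta_{m+1},\dots,\theta_M),\qquad
\Gamma_m=\big(\mathbf S_{\cX},\tZ,(E_i,\Sigma_i)_{i>m}\big).
\]
By $X$-security, $\Delta(V_M;\Gamma_M)=0$.

View $V_m$ as a list of $K_m$ slices, so that $V_{m-1}=V_m(\theta_m)$. We can write
\[
\Sigma_m=\big(\phi(Q^{(m)}_{\cT_m}),\ \phi'(Q^{(m)}_{\cT_m'})\big),
\]
where $\phi,\phi'$ are determined by the storage, $\tZ$ and $E_{m+1},\dots,E_M$. The tables $\Sigma_i$ with $i>m$ do not depend on the actual value of $E_m$. Hence $E_m$ is independent of $(V_m,\Gamma_m,\phi,\phi')$, and Lemma \ref{lem:two} gives
\begin{equation}\label{eq:step}
\Delta(V_{m-1};\Gamma_{m-1})\le\Delta(V_m;\Gamma_m)+2\,q^{LK_1\cdots K_{m-1}+2(L/R)B_1\cdots B_{m-1}}\sqrt{\frac{g(K_m)+1}{K_m}} .
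\end{equation}
The coefficient of the square root depends only on $K_1,\dots,K_{m-1}$. Since $g(k)=o(k)$, we can choose $K_1,K_2,\dots,K_M$ in this order, as large as we like, so that each increment in \eqref{eq:step} is below $1/(2M)$. Then $\Delta(\W(\theta);\Gamma_0)<1/2$.

On the other hand, $\Gamma_0$ determines all the $E_m$ and all answers from $\cB$. By \eqref{eq:rest}, it therefore determines a list of at most $q^{L-1}$ values that always contains $\W(\theta)$. An independent uniform message lies in such a list with probability at most $1/2$. So $\Delta(\W(\theta);\Gamma_0)\ge1/2$, a contradiction. $\hfill\square$

\subsection{Theorem \ref{thm:trade}: Achievability}
Let $L=N-J>0$. The storage and the seeds are distributed as in Section \ref{sec:ach1}. Users outside $\cL$ use the plain splitting, whose hint is public, and send nothing else.

Each user $m\in\cL$ uses the short splitting. It writes $\mathbf h_m=\sum_{|\cT'|=T_m}\mathbf h_{m,\cT'}$ with fresh uniform additive shares, and sends $\mathbf h_{m,\cT'}$ to every server outside $\cT'$. Any $T_m$ servers miss one seed and one hint share, so $T_m$-privacy holds. The uploads are as claimed.

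For $m\in\cL$, substitute $\mathbf p_{m,\cT}=\sum_{\cT'}\mathbf G_{m,\cT}(\sigma_{m,\cT})\mathbf h_{m,\cT'}$ into \eqref{eq:expand}. This gives $\W(\theta)=\sum_i\mathbf V_i$, where $\mathbf V_i\in\F_q^L$ is known to every server outside a fixed set $\cB_i$ with $|\cB_i|\le J$.

Fix distinct elements $f_1,\dots,f_L,\alpha_1,\dots,\alpha_N$ of $\F_q$. Let $\widetilde Z(\cdot)$ be a uniform polynomial of degree less than $J$, shared by the servers. Server $n$ returns
\begin{equation}
A_n=\sum_i\sum_{l=1}^L\frac{\mathbf V_i^{(l)}}{f_l-\alpha_n}\prod_{j\in\cB_i}\frac{\alpha_n-\alpha_j}{f_l-\alpha_j}+\widetilde Z(\alpha_n).
\end{equation}
It can compute this symbol because the product vanishes when $n\in\cB_i$. As a polynomial in $\alpha_n$, the product has degree at most $J$ and takes the value $1$ at $f_l$. Therefore
\begin{equation}
A_n=\sum_{l=1}^L\frac{\W(\theta)^{(l)}}{f_l-\alpha_n}+I(\alpha_n),
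\end{equation}
where $I$ is a uniform polynomial of degree less than $J$, independent of the storage and the queries. So the distribution of the answers depends only on $\W(\theta)$.

The answers now have the CSA form of \cite{JSJ,LJJ}. The values $A_n\prod_l(f_l-\alpha_n)$ are $N$ evaluations of one polynomial of degree less than $N$. Each user interpolates this polynomial and reads off the desired symbols from its values at $f_1,\dots,f_L$. The rate is $L/N=1-J/N$. $\hfill\square$

\subsection{Example}
For double blind retrieval with $X=0$ and $T_1=T_2=1$, the two theorems give the following table. The last three columns show $C^{\infty,b.l.}(\cL)$.
\[
\begin{array}{c|c|ccc}
\hline
N&\mathrm{CC}\text{, up to a factor }\psi(K)^{O(1)}&\cL=\emptyset&\cL=\{1\}&\cL=\{1,2\}\\
\hline
2&\min(K_1,K_2)&0&0&0\\
3&1&1/3&0&0\\
4&1&1/2&1/4&0\\
5&1&3/5&2/5&1/5\\
\hline
\end{array}
\]

\section{Construction of Short Splittings}\label{sec:split}
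This section proves Lemma \ref{lem:split}. The idea of lowering the degree in stages by means of masked products is due to \cite{BPP}. That paper obtains a two-part splitting over a suitable prime field, with $(\log\log K)^2$ in the exponent, and reports a characteristic-two version with the cube. We need many parts and a fixed field, so we give a complete proof.

Identify the indices with strings in $\{0,1\}^\ell$, where $\ell=\max(2,\lceil\log K\rceil)$. Put $b=\lceil\log(2P\ell^2)\rceil$. Let $\K$ be the extension of $\F_q$ of degree $b+1$, with basis $\eta_0,\dots,\eta_b$. We record an element of $\K$ by writing its coordinates over the prime field in binary. This takes $O(b)$ bits, and the element is a $\K$-linear combination of these bits. All polynomials below have coefficients in $\K$. For $I\subseteq[1:\ell]$, write $u^I=\prod_{i\in I}u_i$.

\subsection{Evaluating a Polynomial from Noisy Copies}
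\begin{lemma}\label{lem:maj}
Let $c$ be a polynomial of degree at most $d$ in $r$ variables, and let $t\ge1$. There is a polynomial $\Phi(y_1,\dots,y_{2t+1})$ of degree at most $d+2t^2$, where each $y_j$ is a vector of $r$ variables, with the following property. If $t+1$ of the vectors $y_j$ are set to the same $\gamma\in\{0,1\}^r$, then $\Phi$ becomes the constant polynomial $c(\gamma)$.
\end{lemma}
\begin{proof}
Start with $c(x)$. Whenever a monomial contains $t+1$ factors $x_{i_1},\dots,x_{i_{t+1}}$, subtract the same monomial with these factors replaced by $\prod_{j=1}^{t+1}(x_{i_j}-y_{j,i_j})$. This replaces the monomial by monomials of smaller degree in $x$ and the same total degree. The process ends with a polynomial $\tilde c(x,y)$ of total degree at most $d$ and of degree at most $t$ in $x$. By construction, $\tilde c(x,y)=c(x)$ whenever $y_j=x$ for some $j\le t+1$.

Let $\mathrm{Maj}(y)$ apply the multilinear majority polynomial to $y_1,\dots,y_{2t+1}$ in each coordinate. Set $\Phi(y)=\tilde c(\mathrm{Maj}(y),y)$, which has degree at most $d+2t^2$.

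Suppose that $t+1$ of the $y_j$ equal $\gamma$. Then $\mathrm{Maj}(y)$ is multilinear in the remaining variables and equals $\gamma$ at all their Boolean values, so it is identically $\gamma$. One of the $t+1$ fixed vectors has index $j\le t+1$. Hence $\Phi=c(\gamma)$.
\end{proof}

\subsection{Separating Two Parties}
\begin{lemma}\label{lem:pair}
Let $d+\ell^2<2^b$. There is a randomized map from $u\in\{0,1\}^\ell$ and $\gamma\in\{0,1\}^r$ to bit strings $\tau,\rho$ of length at most $r\,2^{O(\log^3\ell)}$, with two properties.
\begin{enumerate}
\item The law of $\tau$ depends only on $u$, and the law of $\rho$ depends only on $\gamma$.
\item For every polynomial $F(u,\gamma)$ of degree at most $d$ in $\gamma$, there are polynomials $a$ and $c_I$ of degree at most $d+2\ell^2$ such that, for all inputs and all outcomes,
\[
F(u,\gamma)=a(\tau)+\sum_{|I|<4b}c_I(\rho)\,u^I .
\]
\end{enumerate}
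\end{lemma}
\begin{proof}
In one \emph{stage}, draw $\beta_0,\dots,\beta_\ell\in\K^r$ independently and uniformly. With $u_0=1$, put
\begin{equation}
v_i=u_i\gamma+\beta_i\quad(0\le i\le\ell),\qquad\gamma'=(\gamma,\text{ the bits of all }\beta_i).
\end{equation}
Then $v$ is uniform whatever $(u,\gamma)$ is, and $\gamma'$ does not depend on $u$.

Suppose that $F$ has degree at most $s$ in $u$, where $4b\le s\le\ell$, and degree at most $\delta$ in $\gamma$. Put $t=\lfloor s/(4b)\rfloor$ and assume $\delta+2t^2<2^b$. We claim that
\begin{equation}\label{eq:stage}
F(u,\gamma)=a(u,v)+F'(u,\gamma'),
\end{equation}
where $F'$ has degree at most $s-t-1$ in $u$. Moreover, $a$ and $F'$ have degree at most $\delta+2t^2$ in $v$ and in $\gamma'$, respectively.

\emph{A basis.} Take $I\subseteq[1:\ell]$ with $s-t\le|I|\le s$. Since $(2t+1)b\le s-t$, we can choose disjoint subsets $I_1,\dots,I_{2t+1}$ of $I$, each of size $b$. Let $I_0$ be the rest of $I$. For $I_j=\{i_1,\dots,i_b\}$, define
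\[
z_j=\eta_0+\eta_1u_{i_1}+\dots+\eta_bu_{i_b}.
\]
This takes $2^b$ distinct nonzero values on $\{0,1\}^{I_j}$.

The coefficient of $u^{I_j}$ in the multilinear form of a function $f$ on this cube is $\sum_x(-1)^{b-|x|}f(x)$. By solving a Vandermonde system, we obtain a function $\mu_j$ on the cube such that this coefficient is $1$ for $\mu_j$ and $0$ for $\mu_jz_j^{-e}$, $1\le e<2^b$. In particular,
\begin{equation}\label{eq:drop}
\deg(\mu_jz_j^{-e})\le b-1\qquad(1\le e<2^b).
\end{equation}
The function $\mu_I=u^{I_0}\prod_j\mu_j$ equals $u^I$ plus terms of lower degree. So the $\mu_I$, together with the monomials of degree less than $s-t$, span the functions of degree at most $s$. Those low-degree monomials can go directly into $F'$. It thus suffices to prove \eqref{eq:stage} for $F=\mu_I(u)c(\gamma)$ with $\deg c\le\delta$.

\emph{One term.} Combining $v_0,v_{i_1},\dots,v_{i_b}$ with the coefficients $\eta_0,\dots,\eta_b$ gives $z_j\gamma+\tilde\beta_j$, where $\tilde\beta_j$ is the same combination of the masks. Hence
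\[
y_j=\gamma+z_j^{-1}\tilde\beta_j
\]
is a function of $(u,v)$ that is linear in $v$. Take $\Phi$ from Lemma \ref{lem:maj} and set $a=\mu_I\,\Phi(y_1,\dots,y_{2t+1})$.

Introduce indeterminates $Y_j$ and expand
\[
\Phi(\gamma+Y_1\tilde\beta_1,\dots,\gamma+Y_{2t+1}\tilde\beta_{2t+1})=\sum_{e}\Phi_e(\gamma')\prod_jY_j^{e_j}.
\]
Every exponent $e_j$, and the degree of every $\Phi_e$, is at most $\delta+2t^2<2^b$. Setting any $t+1$ of the $Y_j$ to zero leaves the constant $c(\gamma)$. So $\Phi_0=c(\gamma)$, and $\Phi_e$ vanishes if $e$ has between $1$ and $t$ nonzero entries. Substituting $Y_j=z_j^{-1}$ gives
\[
F-a=-\sum_{|\mathrm{supp}\,e|\ge t+1}\Phi_e(\gamma')\,u^{I_0}\prod_j\mu_jz_j^{-e_j}.
\]
By \eqref{eq:drop}, each summand has degree at most $|I|-t-1$ in $u$. This proves the claim.

\emph{Iteration.} Start with $s=\ell$, and repeat the stage on $(u,\gamma')$ until $s<4b$. Each stage replaces $s$ by $s-t-1\le(1-1/(4b))s$, so there are at most $\lceil4b\ln\ell\rceil$ stages. The values of $t$ sum to at most $\ell$, and each is at most $\ell/4$. Thus the degree $\delta$ grows by at most $\ell^2$ in total, and the condition $\delta+2t^2<2^b$ holds throughout.

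Let $\tau$ consist of $u$ and the vectors $v$ of all stages, and let $\rho$ be the final $\gamma'$. Then $\tau$ is $u$ followed by independent uniform field elements, and $\rho$ is $\gamma$ followed by such elements. This is property 1. Summing \eqref{eq:stage} over the stages gives property 2, since any function of $u$ has degree at most $\ell$. Finally, each of the $O(\log^2\ell)$ stages multiplies the length by $O(\ell b)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:split}}
Choose $x_1,\dots,x_P\in\{0,1\}^\ell$ uniformly subject to $x_1\oplus\dots\oplus x_P=\theta$. Let $\mathcal H_p$ be the set of multilinear monomials in $x_2,\dots,x_p$ that have degree less than $4b$ in each of these strings.

For $p=1,\dots,P$ we construct a randomized map $(x_1,\dots,x_p)\mapsto(\sigma_1,\dots,\sigma_p)$ with two properties.
\begin{enumerate}
\item[(i)] For each $j\le p$, the law of $(\sigma_i)_{i\ne j}$ does not depend on $x_j$.
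\item[(ii)] Every function $F(x_1,\dots,x_p)$ equals $\sum_{i\le p}\sum_{h\in\mathcal H_p}F_{i,h}(\sigma_i)\,h(x)$ for some polynomials $F_{i,h}$ of degree at most $2p\ell^2$.
\end{enumerate}
For $p=1$ take $\sigma_1=x_1$. To pass from $p$ to $p+1\le P$, apply Lemma \ref{lem:pair} independently to $(u,\gamma)=(x_{p+1},\sigma_i)$ for each $i\le p$, with $d=2p\ell^2$. This is allowed because $(2p+1)\ell^2<2^b$. Call the outputs $(\tau_i,\rho_i)$. The new seeds are $\rho_1,\dots,\rho_p$ and, for part $p+1$, the tuple $(\tau_1,\dots,\tau_p)$.

To check (i), first omit the last seed. The law of $(\rho_1,\dots,\rho_p)$ does not depend on $x_{p+1}$. Next omit $\rho_j$ for some $j\le p$. The pairs $(\tau_i,\rho_i)$ with $i\ne j$ can be sampled from $x_{p+1}$ and $(\sigma_i)_{i\ne j}$. The string $\tau_j$ can be sampled independently from $x_{p+1}$ alone. By induction, their joint law does not depend on $x_j$.

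To check (ii), apply the induction hypothesis for each fixed value of $x_{p+1}$. This gives coefficients $F_{i,h}(x_{p+1},\sigma_i)$ of degree at most $2p\ell^2$ in $\sigma_i$. Decomposing each of them by Lemma \ref{lem:pair} gives the required form.

Finally, apply (ii) with $p=P$ to the functions $\mathbf 1[x_1\oplus\dots\oplus x_P=k]$, $k\in[1:K]$. Apply to each identity an $\F_q$-linear map $\K\to\F_q$ that fixes $1$. The monomials $h(x)$ take values in $\{0,1\}$, so this yields \eqref{eq:split} over $\F_q$ with $\mathbf h=(h(x))_{h\in\mathcal H_P}$. By (i), the law of any $P-1$ seeds depends on only $P-1$ of the $x_j$, and these are uniform whatever $\theta$ is.

For fixed $P$, the seeds have length $2^{O(\log^3\ell)}$ and the width is at most $(\ell+1)^{4bP}$. Both are $\psi(K)^{O(1)}$. $\hfill\square$

\section{Conclusion}\label{sec:concl}
For every fixed choice of the thresholds, we determined the capacity of MB-XS-TPIR up to a constant factor and its total cost up to a quasi-polylogarithmic factor. We also found the asymptotic capacity exactly, and the exact loss in bounded-latency rate caused by sublinear uploads.

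The characterization leaves several gaps. We do not know whether the factor $\psi(K)^{O(1)}$ can be made polylogarithmic. This is open even for one user and two servers, where \cite{BPP} has a smaller exponent than ours. Our constants grow quickly with $N$, so the schemes are not efficient for a growing number of servers. For nonlinear decoders, we have not proved the converse of Theorem \ref{thm:trade} along the diagonal $K_1=\dots=K_M$. The exact capacity for finite $K_m$ is also not determined here.

\appendix[Proof of Proposition \ref{prop:lin}]
Choose $\cB$ and its partition as in Section \ref{sec:conv2}, and put $\epsilon=q^{-LD}$. User $1$ applies some fixed decoder $\sum_n\mathbf P_nA_n$ on a set $\Omega_1$ of possible values of $(\theta_1,\mathcal Z_1)$ that has probability at least $\epsilon$. For $m\ge2$, let $\Omega_m$ be the whole support of $(\theta_m,\mathcal Z_m)$. By \eqref{eq:rest}, there is a nonzero row vector $\pi$ with $\pi\mathbf P_n=0$ for all $n\notin\cB$. Thus, on $\Omega_1\times\dots\times\Omega_M$,
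\begin{equation}\label{eq:add}
\pi\W(\theta)=\sum_{n\in\cB}\pi\mathbf P_nA_n .
\end{equation}

Suppose that $4(U_m+1)<\epsilon K_m$ for all $m\in\cL$. Fix $m$, and write $Q=Q^{(m)}_{\cT_m}$ and $Q'=Q^{(m)}_{\cT'_m}$. We claim that there is a weight function $\nu_m:\Omega_m\to\F_q$ that sums to zero on every level set of $Q$ and of $Q'$, but not on every level set of $\theta_m$.

If $m\notin\cL$, then $Q'$ is constant. Since $Q$ is independent of $\theta_m$ and $\Pr(\Omega_m)>1/K_m$, two points of $\Omega_m$ have the same $Q$ and different indices. Give them the weights $1$ and $-1$.

For $m\in\cL$ we use the isoperimetric argument of \cite{GKST}. If no $\nu_m$ exists, linear duality gives $\F_q^{K_m}$-valued functions $a,a'$ such that $a(Q)-a'(Q')=\mathbf e_{K_m}(\theta_m)$ on $\Omega_m$. Let $p$ be the average of the laws of $a(Q)$ and $a'(Q')$, and let $Y$ have law $p$. Each of $Q,Q'$ is independent of $\theta_m$, so
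\[
\epsilon K_m\le2\sum_k\sum_y\min\{p(y),p(y-\mathbf e_{K_m}(k))\}.
\]
Any distribution $r$ on $\F_q$ satisfies $\sum_x\min\{r(x),r(x-1)\}\le2(1-\max_xr(x))\le2H(r)$, with entropy in bits. Applying this on each line in direction $k$ gives
\[
\epsilon K_m\le4\sum_kH\big(Y_k\mid(Y_j)_{j\ne k}\big)\le4H(Y)\le4(U_m+1).
\]
This contradiction proves the claim.

Now fix $\tZ$, use the storage $\mathbf s(\mathbf w)$ from Lemma \ref{lem:freeze}, and sum \eqref{eq:add} with the weights $\nu_1\cdots\nu_M$. A server in $\cT_m\cup\cT'_m$ contributes zero, because its answer depends on user $m$ only through $Q$ or only through $Q'$. The contribution of $\cX$ does not depend on $\mathbf w$. The left side becomes $\sum_k\big(\prod_m\bar\nu_m(k_m)\big)\pi\mathbf w(k)$, where $\bar\nu_m(k_m)$ is the total weight on the index $k_m$. Every $\bar\nu_m$ is nonzero, so this is a nonconstant function of $\mathbf w$, a contradiction. $\hfill\square$

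\end{document}
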